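\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Optimal commutator liftings and almost commuting dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a contraction which need not intertwine two row contractions, we determine the least commutator norm of a contractive lifting. We deduce the optimal commutator lifting inequality for all values of the norm of the operator and of its commutator, together with estimates for single entries and for singular values. These results strengthen the inequalities of Foia\c s--Frazho--Kaashoek and of Popescu.

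We also find a closed formula for the least commutator norm of a joint unitary dilation of two arbitrary contractions. This is an exact quantitative form of And\^o's theorem.
\end{abstract}

\maketitle

\section*{Introduction}

In 1968, Sz.-Nagy asked what remains of the commutant lifting theorem \cite{SzF} when the intertwining relation fails. Foia\c s, Frazho, and Kaashoek \cite{FFK2} answered with a square root estimate, and Popescu \cite{Po2} extended their estimate to several variables. The purpose of this paper is to solve the underlying extremal problem.

Let $T=[T_1,\dots,T_n]$ on $\cH$ and $Y=[Y_1,\dots,Y_n]$ on $\cY$ be row contractions, with isometric liftings $V$ on $\cK\supseteq\cH$ and $W$ on $\cX\supseteq\cY$. A \emph{contractive lifting} of a contraction $A\in B(\cY,\cH)$ is a contraction $B\in B(\cX,\cK)$ with $B^*|\cH=A^*$. Set
$$
M_i:=T_iA-AY_i,\qquad N_i:=V_iB-BW_i,
$$
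and let $M:=[M_1,\dots,M_n]$ and $N:=[N_1,\dots,N_n]$. Popescu's theorem provides a contractive lifting with
\begin{equation}\label{old}
\|N_i\|\le\sqrt2\,\|M\|^{1/2},\qquad i=1,\dots,n.
\end{equation}
The case $n=1$ is the result of \cite{FFK2}, and the case $M=0$ is the noncommutative commutant lifting theorem \cite{Po1}. The constant $\sqrt2$ cannot be lowered. However, \eqref{old} does not give the least commutator for given data, nor the right order of magnitude when $\|A\|<1$.

In Section \ref{exact}, we characterize all operators $\Omega$ such that $N^*N\le\Omega$ for some contractive lifting (Theorem \ref{main}). In particular, we obtain the exact value of $\min_B\|N\|$. It is the value of a convex problem in which neither $V$ nor $\cK$ occurs.

In Section \ref{sharp}, we deduce the following inequality.

{\it If $\|A\|\le a$, where $0<a\le1$, then there is a contractive lifting with
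$$
\|[V_1B-BW_1,\dots,V_nB-BW_n]\|\le\omega_a(\|M\|),
$$
where
$$
\omega_a(t):=\Big[t^2+\Big(\sqrt{1-(a-t)^2}-\sqrt{1-a^2}\Big)^2\Big]^{1/2}.
$$
The bound is attained for every $n$, every $a$, and every value $\|M\|\in[0,2a]$.}

Here $\omega_1(t)=\sqrt{2t}$, while $\omega_a(t)\le t/\sqrt{1-a^2}$ for $a<1$. We also show that $\|M\|$ can be replaced by $\sup_i\|M_i\|$ in \eqref{old}, and we find the optimal bound of this kind that is independent of $n$. When $\|M\|\le a$, a single lifting satisfies the optimal estimates
$$
\sum_{j\le k}s_j(N)^2\le\sum_{j\le k}\omega_a(s_j(M))^2,\qquad k=1,2,\dots,
$$
for the singular values. We show that the restriction $\|M\|\le a$ cannot be relaxed. Beyond this range we prove a weaker estimate for singular values, which is not claimed to be optimal.

In Section \ref{unitary}, the isometric lifting $V$ is allowed to vary, and the extremal problem acquires a closed form solution. We prove, for instance, that the least value of $\|U_1U_2-U_2U_1\|$ over all joint unitary dilations of two contractions $T_1,T_2$ is
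$$
\sup_{\|h\|=1}\Big[\|(T_1T_2-T_2T_1)h\|^2+\big(\|D_{T_1T_2}h\|-\|D_{T_2T_1}h\|\big)^2\Big]^{1/2},
$$
where $D_X:=(I-X^*X)^{1/2}$. For commuting contractions this is And\^o's theorem \cite{An}.

Our framework is that of relaxed commutant lifting \cite{FFK1}, \cite{Po2}, and the passage from a contraction between defect spaces to a lifting follows \cite{Po2}. For $a=1$, the row inequality above is implicit in the proof given there. The main change is in the factorization step. The argument of \cite{Po2} applies Douglas' lemma to a sum of squares of norms, whereas we factor through a sum of norms (Lemma \ref{fact}), which loses nothing. The one-variable problem is also treated in \cite{FFK3}, which we were unable to consult. For $n=1$, our comparison is with the inequality of \cite{FFK2} as quoted in \cite{Po2}.

\section{Liftings with prescribed commutator bounds}\label{exact}

Throughout, $1\le n\le\infty$. We write $\cX^{(n)}$ for the direct sum of $n$ copies of a Hilbert space $\cX$, and $A^{(n)}$ for the direct sum of $n$ copies of an operator $A$. A \emph{row contraction} is a contraction $T:\cH^{(n)}\to\cH$. An \emph{isometric lifting} of $T$ is an isometry $V:\cK^{(n)}\to\cK$, where $\cK\supseteq\cH$, such that $P_\cH V=TP_\cH^{(n)}$. For real $r$, let $r_+:=\max\{r,0\}$.

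We need two classical results. By Douglas' lemma \cite{Do}, if $\|uh\|\le\|wh\|$ for all $h$, then $u=Kw$ for some contraction $K$. By the operator Fej\'er--Riesz theorem (\cite{Ro}, see also \cite{DR}), a trigonometric polynomial of degree at most $m$ with coefficients in $B(\cG)$, which is positive on the unit circle, equals $P(z)^*P(z)$ there, for some polynomial $P$ of degree at most $m$ with coefficients in $B(\cG)$.

The following lemma is a consequence of these two results. Its second part is an operator counterpart of the theorem of Fuchs and Caves \cite{FC} that the Bures distance of two states is attained by a measurement.

\begin{lemma}\label{fact}
Let $u\in B(\cG,\cE)$, $v\in B(\cG,\cE')$, and $\Delta\in B(\cG)$.
\begin{enumerate}
\item[(i)] If $\|uh\|\le\|vh\|+\|\Delta h\|$ for all $h\in\cG$, then there is a contraction $C:\cE'\to\cE$ such that
\begin{equation}\label{uCv}
\|(u-Cv)h\|\le\|\Delta h\|,\qquad h\in\cG.
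\end{equation}
\item[(ii)] If $\big|\|uh\|-\|vh\|\big|\le\|\Delta h\|$ for all $h\in\cG$, and $\cE,\cE'$ have the same infinite dimension, larger than $\dim\cG$, then \eqref{uCv} holds with a unitary $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p,q$ be bounded operators defined on $\cG$, and let $H=H^*\in B(\cG)$ satisfy $\ip{Hh}{h}\le2\|ph\|\|qh\|$ for all $h$. We claim that there are $p',q'\in B(\cG)$ with
\begin{equation}\label{claim}
p'^*p'=p^*p,\qquad q'^*q'=q^*q,\qquad H\le p'^*q'+q'^*p'.
\end{equation}
Indeed, $\Phi(x):=x^4p^*p-x^2H+q^*q$ is positive for real $x$. If $z=(x-i)/(x+i)$, then $|1-z|^2=4/(1+x^2)$ and $|1+z|^2=4x^2/(1+x^2)$. Hence $(1+x^2)^{-2}\Phi(x)$ is a positive trigonometric polynomial in $z$ of degree at most $2$, and we may factor it as $P(z)^*P(z)$. The function $(x+i)^2P(z)$ is a polynomial in $x$, say $p'x^2+rx-q'$. Thus
$$
\Phi(x)=(p'x^2+rx-q')^*(p'x^2+rx-q')
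$$
for real $x$. The coefficients of $x^4$ and $x^0$ give the two equalities in \eqref{claim}. The coefficient of $x^2$ gives $H=p'^*q'+q'^*p'-r^*r$, and the claim follows.

To prove (i), take $p=v$, $q=\Delta$, and $H=u^*u-v^*v-\Delta^*\Delta$. Then \eqref{claim} gives $\|uh\|\le\|(p'+q')h\|$. By Douglas' lemma, $u=K(p'+q')$ and $p'=Jv$ for some contractions $K,J$. With $C:=KJ$ we have $u-Cv=Kq'$, and \eqref{uCv} follows.

To prove (ii), take $p=u$, $q=v$, and $H=u^*u+v^*v-\Delta^*\Delta$. Then \eqref{claim} gives $\|(p'-q')h\|\le\|\Delta h\|$. Embed $\cG$ in a Hilbert space $\cE''$ of the same dimension as $\cE$. By the assumption on dimensions, the isometries $uh\mapsto p'h$ and $vh\mapsto q'h$ extend to unitaries $U:\cE\to\cE''$ and $U':\cE'\to\cE''$. Take $C:=U^*U'$.
\end{proof}

We now formulate the lifting problem. Fix a row contraction $T$ on $\cH$, an isometric lifting $V$ of $T$ on $\cK$, a contraction $A\in B(\cX,\cH)$, and operators $Q\in B(\cG,\cX)$ and $R\in B(\cG,\cX^{(n)})$. A \emph{contractive lifting} of $A$ is a contraction $B\in B(\cX,\cK)$ with $P_\cH B=A$. Set
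$$
M:=TA^{(n)}R-AQ,\qquad N=N(B):=VB^{(n)}R-BQ.
$$
This covers both settings of \cite{Po2}.
\begin{enumerate}
\item[(a)] Given orthogonal subspaces $\cX_i\subseteq\cX$ and contractions $R_i:\cX_i\to\cX$, take $\cG=\bigoplus_i\cX_i$, $R=\bigoplus_iR_i$, and let $Q$ be the inclusion. The entries of $M$ and $N$ are $T_iAR_i-A|\cX_i$ and $V_iBR_i-B|\cX_i$.
\item[(b)] In the setting of the Introduction, replace $A$ by $AP_\cY$ and take $\cG=\cX^{(n)}$, $R=I$, and $Q=W$. The entries of $M$ and $N$ are $(T_iA-AY_i)P_\cY$ and $V_iB-BW_i$. The factor $P_\cY$ does not affect norms or singular values.
\end{enumerate}

For a positive operator $G\in B(\cX)$ and $h\in\cG$, define
\begin{multline*}
F_G(h):=\|Mh\|^2\\
+\Big(\sqrt{\|D_TA^{(n)}Rh\|^2+\ip{G^{(n)}Rh}{Rh}}-\sqrt{\ip{GQh}{Qh}}\Big)_+^2 .
\end{multline*}
The following theorem solves the problem, with no assumption on $Q$ and $R$.

\begin{theorem}\label{main}
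For a self-adjoint $\Omega\in B(\cG)$, the following are equivalent:
\begin{enumerate}
\item[(i)] there is a contractive lifting $B$ of $A$ with $N(B)^*N(B)\le\Omega$;
\item[(ii)] there is an operator $G$ with $0\le G\le I-A^*A$ such that $F_G(h)\le\ip{\Omega h}{h}$ for all $h\in\cG$.
\end{enumerate}
In particular,
\begin{equation}\label{minmax}
\min_B\|N(B)\|^2=\min_{0\le G\le I-A^*A}\ \sup_{\|h\|=1}F_G(h).
\end{equation}
\end{theorem}

\begin{proof}
Write $\cK=\cH\oplus\cL$ and
$$
V=\begin{bmatrix}T&0\\E&S\end{bmatrix}:\cH^{(n)}\oplus\cL^{(n)}\to\cH\oplus\cL .
$$
Since $V$ is an isometry, $E^*E=D_T^2$, $S^*E=0$, and $S^*S=I$. The contractive liftings are the operators $Bx=Ax\oplus\Gamma x$, where $\Gamma:\cX\to\cL$ satisfies $\Gamma^*\Gamma\le I-A^*A$. For such a lifting,
\begin{equation}\label{Nh}
N(B)h=Mh\oplus\big(EA^{(n)}Rh+S\Gamma^{(n)}Rh-\Gamma Qh\big).
\end{equation}
The first two terms in parentheses are orthogonal. The triangle inequality therefore gives
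\begin{equation}\label{lower}
\|N(B)h\|^2\ge F_{\Gamma^*\Gamma}(h),\qquad h\in\cG,
\end{equation}
and so (i) implies (ii).

Assume (ii). Then $\Omega\ge M^*M$, and we set $\Delta:=(\Omega-M^*M)^{1/2}$. Let $\cL_0:=\ker S^*$, and define
$$
uh:=EA^{(n)}Rh\oplus(G^{1/2})^{(n)}Rh\in\cL_0\oplus\cX^{(n)},\qquad vh:=G^{1/2}Qh\in\cX.
$$
Condition (ii) says that $\|uh\|\le\|vh\|+\|\Delta h\|$. By Lemma \ref{fact}(i), there is a contraction
$$
C=\begin{bmatrix}C_0\\Z\end{bmatrix}:\cX\to\cL_0\oplus\cX^{(n)}
$$
satisfying \eqref{uCv}.

If $\Lambda:\cX\to\cL$ is a contraction, then so is
$$
\Lambda^\sharp:\cL_0\oplus\cX^{(n)}\to\cL,\qquad \Lambda^\sharp(l\oplus x):=l+S\Lambda^{(n)}x,
$$
because $\cL_0$ is orthogonal to the range of $S$. We can thus define contractions by $\Lambda_0:=0$ and
$$
\Lambda_{k+1}:=\Lambda_k^\sharp C=C_0+S\Lambda_k^{(n)}Z.
$$
The subspaces $\cL_0$ and $\cL_{k+1}:=S\cL_k^{(n)}$, $k\ge0$, are mutually orthogonal. By induction, $\Lambda_{k+1}-\Lambda_k$ has range in $\cL_k$. Hence
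$$
\sum_{j<k}\|(\Lambda_{j+1}-\Lambda_j)x\|^2=\|\Lambda_kx\|^2\le\|x\|^2,
$$
and $\Lambda_k$ converges strongly to a contraction $\Lambda$ with $\Lambda=\Lambda^\sharp C$.

Put $\Gamma:=\Lambda G^{1/2}$. Since $\Gamma^*\Gamma\le G$, this defines a contractive lifting $B$. The second component in \eqref{Nh} equals
$$
\Lambda^\sharp uh-\Lambda vh=\Lambda^\sharp(u-Cv)h.
$$
Therefore $\|N(B)h\|^2\le\|Mh\|^2+\|\Delta h\|^2=\ip{\Omega h}{h}$, which proves (i).

Finally, the contractive liftings form a compact set in the weak operator topology, on which $\|N(B)\|$ is lower semicontinuous. So the first minimum in \eqref{minmax} exists. Taking scalar operators $\Omega$, we see that the second one exists and has the same value.
\end{proof}

We remark that condition (ii) can be written as a pair of linear operator inequalities. Put $L_G:=R^*\big((A^{(n)})^*D_T^2A^{(n)}+G^{(n)}\big)R$. Then (ii) holds if and only if there are $0\le G\le I-A^*A$ and $K\in B(\cG)$ with
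$$
\begin{bmatrix}L_G&K\\K^*&Q^*GQ\end{bmatrix}\ge0,\qquad M^*M+L_G+Q^*GQ-K-K^*\le\Omega .
$$
Indeed, given a lifting as in (i), take $G=\Gamma^*\Gamma$ and $K=(EA^{(n)}R+S\Gamma^{(n)}R)^*\Gamma Q$. Conversely, these inequalities imply (ii) by the Cauchy--Schwarz inequality. Thus, when $\cX$ and $\cG$ are finite dimensional, \eqref{minmax} is a finite semidefinite program.

\section{Sharp commutator lifting inequalities}\label{sharp}

Fix $0<a\le1$ and let $c:=\sqrt{1-a^2}$. For $0\le t\le2a$, put
$$
\psi(t):=\sqrt{c^2+2at-t^2}-c,\qquad\text{so that}\qquad\omega_a(t)^2=t^2+\psi(t)^2.
$$
The function $\psi$ is strictly increasing on $[0,a]$ and strictly decreasing on $[a,2a]$. We need two variants of $\omega_a$. Let $\bar f$ be the least concave majorant of $f(s):=\omega_a(\sqrt s)^2$ on $[0,4a^2]$, and set
$$
\bar\omega_a(t):=\bar f(t^2)^{1/2},\qquad \hat\omega_a(t):=\big[t^2+\psi(\min\{t,a\})^2\big]^{1/2}.
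$$

\begin{lemma}\label{calc}
The functions $\omega_a$ and $\bar\omega_a$ are nondecreasing, and
$$
\omega_a(t)\le\bar\omega_a(t)\le\sqrt{2at},
$$
with equalities if $a=1$. On $[0,a]$ we have $\omega_a=\bar\omega_a=\hat\omega_a$. If $a<1$, then $\omega_a(t)\le t/c$, and $\omega_a(t)/t\to1/c$ as $t\to0$.
\end{lemma}

\begin{proof}
If $a=1$, then $f(s)=2\sqrt s$ and everything is clear. Let $a<1$. The identity $\psi(t)^2+2c\psi(t)=2at-t^2$ gives $f(s)\le2a\sqrt s$, and hence $\bar f(s)\le2a\sqrt s$. It also gives $\psi(t)\le at/c$ and $\psi(t)/t\to a/c$, which proves the last assertion.

With $\tau(x):=x/\sqrt{1-x^2}$, differentiation yields
$$
f'(t^2)=c\,\frac{\tau(a)-\tau(a-t)}{t}>0.
$$
So $f$ is increasing. Then $\bar f$ is concave and takes its maximum at $4a^2$, so it is nondecreasing. Since $\tau$ is convex on $[0,a]$, the function $f$ is concave on $[0,a^2]$, and $f'(a^2)=1$. It follows that $\hat\omega_a(\sqrt s)^2$, which equals $f$ on $[0,a^2]$ and has slope $1$ afterwards, is a concave majorant of $f$. Hence $\bar f=f$ on $[0,a^2]$.
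\end{proof}

The singular values of a bounded operator $X$ are
$$
s_j(X):=\inf\{\|X|\cN\|:\ \operatorname{codim}\cN<j\}.
$$
We use Ky Fan's inequality $\sum_{j\le k}s_j(X+X')\le\sum_{j\le k}(s_j(X)+s_j(X'))$, which holds for all bounded operators on a Hilbert space (see \cite{FK}).

The next theorem applies to both settings (a) and (b). In setting (a), it strengthens \cite[Theorem 1.1]{Po2}.

\begin{theorem}\label{ineq1}
In the setting of Theorem \ref{main}, assume that $Q$ is an isometry, $\|R\|\le1$, and $\|A\|\le a$. Then each of the following holds for some contractive lifting of $A$:
\begin{enumerate}
\item[(i)] $\|N\|\le\omega_a(\|M\|)$;
\item[(ii)] for a given $\delta\in(0,2a]$, $\|Nh\|\le\bar\omega_a(\delta)$ whenever $\|h\|=1$ and $\|Mh\|\le\delta$;
\item[(iii)] $N^*N\le(1-a^2)^{-1}M^*M$, provided that $a<1$;
\item[(iv)] $\sum_{j\le k}s_j(N)^2\le\sum_{j\le k}\hat\omega_a(s_j(M))^2$ for all $k$, and $N$ is compact if $M$ is compact.
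\end{enumerate}
\end{theorem}

\begin{proof}
Let $X:=TA^{(n)}R$ and $X':=AQ$. Both have norm at most $a$, and $M=X-X'$. Take $G:=I-A^*A$, and let $h$ be a unit vector. The expressions under the two square roots in $F_G(h)$ are $\|Rh\|^2-\|Xh\|^2$ and $1-\|X'h\|^2$. Therefore
\begin{equation}\label{F1}
F_G(h)\le\|Mh\|^2+\big(\|D_Xh\|-\|D_{X'}h\|\big)_+^2 .
\end{equation}
Set $H:=X'^*X'-X^*X$ and $t:=\|Mh\|\le2a$. Then
\begin{equation}\label{H}
\ip{Hh}{h}=-2\operatorname{Re}\ip{X'h}{Mh}-t^2\le2at-t^2 .
\end{equation}
We have $\|D_Xh\|^2=\|D_{X'}h\|^2+\ip{Hh}{h}$ and $\|D_{X'}h\|\ge c$. For $s\ge0$, the function $r\mapsto\sqrt{r^2+s}-r$ is nonincreasing on $[0,\infty)$. Hence
\begin{equation}\label{DD}
\|D_Xh\|-\|D_{X'}h\|\le\sqrt{c^2+\ip{Hh}{h}_+}-c\le\psi(\|Mh\|).
\end{equation}
Consequently, $F_G(h)\le\omega_a(\|Mh\|)^2$ for every unit vector $h$.

By Theorem \ref{main}, whenever $\omega_a(t)^2\le\alpha t^2+\beta$ for $0\le t\le\|M\|$, there is a contractive lifting with
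$$
N^*N\le\alpha M^*M+\beta I.
$$
For (i), take $\alpha=0$ and $\beta=\omega_a(\|M\|)^2$. For (ii), let $s\mapsto\alpha s+\beta$ be a supporting line of $\bar f$ at $\delta^2$ with $\alpha\ge0$. For (iii), take $\alpha=c^{-2}$ and $\beta=0$.

To prove (iv), let $H_+$ be the positive part of $H$ and put $\Delta:=(c^2I+H_+)^{1/2}-cI$. For a unit vector $h$,
$$
\sqrt{c^2+\ip{Hh}{h}_+}-c\le\|(\Delta+cI)h\|-c\le\|\Delta h\|.
$$
By \eqref{F1}, \eqref{DD}, and Theorem \ref{main}, there is a contractive lifting with
\begin{equation}\label{ND}
N^*N\le M^*M+\Delta^2 .
\end{equation}
Let $t>s_j(M)$ and $t':=\min\{t,a\}$. Choose a subspace $\cN$ of codimension less than $j$ with $\|M|\cN\|\le t$. By \eqref{H}, $\ip{Hh}{h}\le2at'-t'^2$ for unit vectors $h\in\cN$. So the spectral subspace of $H$ corresponding to $(2at'-t'^2,\infty)$ meets $\cN$ trivially, and its dimension is less than $j$. On its orthogonal complement, $\Delta$ has norm at most $\psi(t')$. Letting $t$ decrease to $s_j(M)$, we obtain
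$$
s_j(\Delta)\le\psi(\min\{s_j(M),a\}).
$$
The inequalities in (iv) now follow from \eqref{ND} and Ky Fan's inequality. If $M$ is compact, then $s_j(\Delta)\to0$, so $\Delta$ and $N$ are compact.
\end{proof}

We can now prove the results stated in the Introduction, including their optimality.

\begin{theorem}\label{ineq2}
Let $T$ on $\cH$ and $Y$ on $\cY$ be row contractions with isometric liftings $V$ and $W$, and let $A\in B(\cY,\cH)$ satisfy $\|A\|\le a$. Put $M_i=T_iA-AY_i$ and $N_i=V_iB-BW_i$, and let $M,N$ be the corresponding rows. Then each of the following holds for some contraction $B$ with $B^*|\cH=A^*$:
\begin{enumerate}
\item[(i)] $\|N\|\le\omega_a(\|M\|)$;
\item[(ii)] $\sup_i\|N_i\|\le\bar\omega_a(\sup_i\|M_i\|)\le\sqrt{2a}\,\sup_i\|M_i\|^{1/2}$;
\item[(iii)] if $a<1$, then $\|N_i\|\le\|M_i\|/\sqrt{1-a^2}$ for all $i$, and $s_j(N)\le s_j(M)/\sqrt{1-a^2}$ for all $j$;
\item[(iv)] if $\|M\|\le a$, then $\sum_{j\le k}s_j(N)^2\le\sum_{j\le k}\omega_a(s_j(M))^2$ for all $k$.
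\end{enumerate}
For every $a$ and $n$, the bound in {\rm(i)} is attained for each value of $\|M\|$ in $[0,2a]$, the constant in {\rm(iii)} is optimal, and the bounds in {\rm(iv)} are attained for each finite sequence of singular values in $[0,a]$. For each $\delta\in[0,2a]$, the number $\bar\omega_a(\delta)$ is the least bound for $\sup_i\|N_i\|$ that is valid for all $n$ under the hypothesis $\sup_i\|M_i\|\le\delta$.
\end{theorem}

\begin{proof}
Parts (i)--(iv) follow from Theorem \ref{ineq1} in setting (b) and Lemma \ref{calc}. For (ii), take $\delta=\sup_i\|M_i\|$ and let $h$ be supported in one coordinate. If $\delta=0$, use (i).

In the examples proving optimality, $\cY=\cH$ and $A=aI$. Let $B$ be any contractive lifting and $\Gamma:=P_{\cK\ominus\cH}B$, so that $g:=\|\Gamma|\cY\|\le c$. For a finitely supported unit vector $\xi\in\CC^n$, write $T_\xi:=\sum_i\xi_iT_i$, and similarly for the other rows. Suppose that a unit vector $y\in\cY$ satisfies
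$$
\|Y_\xi y\|=1\quad\text{and}\quad T_\xi y=(1-t/a)Y_\xi y,\qquad\text{where }0\le t\le2a.
$$
Then $W_\xi y=Y_\xi y$, since $W_\xi$ is an isometry. Applying \eqref{lower} to $h=(\xi_iy)_i$, we get
\begin{equation}\label{test}
\|N_\xi y\|^2\ge t^2+\Big(\sqrt{2at-t^2+\|\Gamma y\|^2}-\|\Gamma Y_\xi y\|\Big)_+^2 .
\end{equation}
If $Y_\xi y=y$, the right side is at least $\omega_a(t)^2$, because $\|\Gamma y\|\le c$.

Given $2a\ge t_1\ge\dots\ge t_m\ge0$, take $\cY=\CC^m$ with standard basis $(e_j)$, and let $Y_1=I$, $T_1=\operatorname{diag}(1-t_j/a)$, and $T_i=Y_i=0$ for $i>1$. Then $s_j(M)=t_j$, and \eqref{test} gives
$$
\sum_{j\le k}s_j(N)^2\ge\sum_{j\le k}\|N_1e_j\|^2\ge\sum_{j\le k}\omega_a(t_j)^2,\qquad k\le m.
$$
This proves the assertions about (i) and (iv). Letting $t_1\to0$ proves the assertion about (iii).

For (ii), let $n<\infty$ and $t_1,\dots,t_n\in[0,2a]$. Choose an orthonormal basis $\xi^1,\dots,\xi^n$ of $\CC^n$ all of whose coordinates have modulus $n^{-1/2}$, such as the Fourier basis. Let $Y$ be a row isometry, and define $T$ by
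$$
T_{\xi^j}:=(1-t_j/a)Y_{\xi^j},\qquad j=1,\dots,n.
$$
The $Y_{\xi^j}$ are isometries with orthogonal ranges. Hence $T$ is a row contraction and $\|M_i\|^2=\frac1n\sum_jt_j^2$ for every $i$. For a unit vector $y\in\cY$, inequality \eqref{test} gives
\begin{align*}
n\max_i\|N_i\|^2&\ge\sum_i\|N_iy\|^2=\sum_j\|N_{\xi^j}y\|^2\\
&\ge\sum_j\Big[t_j^2+\Big(\sqrt{2at_j-t_j^2+\|\Gamma y\|^2}-g\Big)_+^2\Big].
\end{align*}
Letting $\|\Gamma y\|\to g$ and using $g\le c$, we obtain $\max_i\|N_i\|^2\ge\frac1n\sum_jf(t_j^2)$. Now $\bar f(\delta^2)$ is the supremum of the convex combinations of values $f(s_1),f(s_2)$ for which the same combination of $s_1,s_2$ equals $\delta^2$. We may approximate the weights by rational ones without increasing the mean. This shows that no number smaller than $\bar\omega_a(\delta)$ is a bound for all $n$.
\end{proof}

Each of (i) and (ii) implies \eqref{old}. Part (iv) implies $\|N\|_{2p}^2\le2a\|M\|_p$ for all Schatten norms, $1\le p\le\infty$. To obtain liftings with $\|B\|\le b$, where $b\ge\|A\|$, one applies the theorem to $A/b$. In particular, with $b=\|A\|$ one gets norm preserving liftings.

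Two further strengthenings of Theorem \ref{ineq2} suggest themselves, and both are false. In the following examples, $n=2$ and $\cY=\cH=\CC$.

First, the hypothesis $\|M\|\le a$ in (iv) cannot be relaxed. Take $A=a$, $Y=[1,0]$, and $T=[0,x]$ with $0<x\le1$. Then $M=[-a,ax]$ has rank one, and its norm is slightly larger than $a$ for small $x$. By \eqref{test}, $\|N_11\|\ge\omega_a(a)$, and clearly $\|N_21\|\ge ax$. Hence every contractive lifting satisfies
$$
s_1(N)^2+s_2(N)^2\ge\|M\|^2+\psi(a)^2>\omega_a(\|M\|)^2 .
$$

Second, the termwise estimates in (iii) have no analogue for $a=1$. Take $A=1$, $Y=[\cos\theta,\sin\theta]$, and $T=[\cos\theta,-\sin\theta]$, with $0<\theta<\pi/2$. Then $M_1=0$ and $\|M_2\|=2\sin\theta$. Since $W$ and $V$ are isometries, there are unit vectors $e\perp\cY$ and $e'\perp\cH$ such that
\begin{align*}
W_11&=\cos\theta\oplus(\sin\theta)e,& W_21&=\sin\theta\oplus(-\cos\theta)e,\\
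V_11&=\cos\theta\oplus(\sin\theta)e',& V_21&=(-\sin\theta)\oplus(\cos\theta)e'.
\end{align*}
Every contractive lifting satisfies $B1=1$. If $N_1=0$, then $Be=e'$, and so $\|N_21\|=2$, however small $\theta$ is. If $s_2(N)=0$, then $N$ has rank one, and $P_\cH N=MP_\cY^{(2)}$ forces $N_1=0$ again. Thus there is no function $\varphi$ with $\varphi(0)=\lim_{t\to0}\varphi(t)=0$ for which one can always achieve $\|N_i\|\le\varphi(\|M_i\|)$ for all $i$, or $s_j(N)\le\varphi(s_j(M))$ for all $j$.

\section{Isometric and unitary liftings with least commutator}\label{unitary}

For contractions $X,X'\in B(\cG,\cH)$, define
$$
d(X,X'):=\sup_{\|h\|=1}\Big[\|(X-X')h\|^2+\big(\|D_Xh\|-\|D_{X'}h\|\big)^2\Big]^{1/2}.
$$
Inequality \eqref{DD} holds for any two operators of norm at most $a$, in either order. Hence
\begin{equation}\label{dw}
d(X,X')\le\omega_a(\|X-X'\|)\qquad\text{if }\|X\|,\|X'\|\le a .
\end{equation}
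If $\widehat X,\widehat X':\cG\to\cK\supseteq\cH$ are isometries with $P_\cH\widehat X=X$ and $P_\cH\widehat X'=X'$, then the triangle inequality in $\cK\ominus\cH$ gives
\begin{equation}\label{dlow}
\|\widehat X-\widehat X'\|\ge d(X,X').
\end{equation}
Moreover, with $d=d(X,X')$ and $\Delta:=\big(d^2I-(X-X')^*(X-X')\big)^{1/2}$, the definition of $d$ gives
\begin{equation}\label{dDelta}
\big|\|D_Xh\|-\|D_{X'}h\|\big|\le\|\Delta h\|,\qquad h\in\cG.
\end{equation}

We first solve the extremal problem of Section \ref{exact} when $V$ is free and $B$ is an isometry.

\begin{theorem}\label{iso}
Let $T$ be a row contraction on $\cH$, let $A\in B(\cX,\cH)$ be a contraction, and let $Q:\cG\to\cX$ and $R:\cG\to\cX^{(n)}$ be isometries. Then
$$
\min_{V,B}\|VB^{(n)}R-BQ\|=d(TA^{(n)}R,AQ),
$$
where $V$ runs over the isometric liftings of $T$, and $B$ over the isometries with $P_\cH B=A$. In setting {\rm(b)}, the minimum equals $d(TA^{(n)},AY)$ for every choice of $W$.
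\end{theorem}

\begin{proof}
The lower bound is \eqref{dlow}. Put $X=TA^{(n)}R$ and $X'=AQ$. Let $\cL\supseteq\cX$ be a Hilbert space of infinite dimension larger than $\dim\cG$ and $\dim\cH$, and let $Bx:=Ax\oplus D_Ax\in\cH\oplus\cL$. Define
$$
uh:=D_TA^{(n)}Rh\oplus D_A^{(n)}Rh\in\cH^{(n)}\oplus\cL^{(n)},\qquad vh:=D_AQh\in\cL .
$$
Then $\|uh\|=\|D_Xh\|$ and $\|vh\|=\|D_{X'}h\|$. By \eqref{dDelta} and Lemma \ref{fact}(ii), there is a unitary $C:\cL\to\cH^{(n)}\oplus\cL^{(n)}$ satisfying \eqref{uCv}. The formula
$$
V(x\oplus l):=Tx\oplus C^*(D_Tx\oplus l),\qquad x\in\cH^{(n)},\ l\in\cL^{(n)},
$$
defines an isometric lifting of $T$, and
$$
(VB^{(n)}R-BQ)h=(X-X')h\oplus C^*(u-Cv)h.
$$
This vector has norm at most $d(X,X')\|h\|$, as required.

In setting (b), the operators $X$ and $X'$ are the extensions by zero of $TA^{(n)}$ and $AY$. Adding a vector $x\perp\cY^{(n)}$ to $h\in\cY^{(n)}$ increases both $\|D_Xh\|^2$ and $\|D_{X'}h\|^2$ by $\|x\|^2$, which cannot increase $\big|\|D_Xh\|-\|D_{X'}h\|\big|$. So extension by zero does not change $d$.
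\end{proof}

A \emph{joint unitary dilation} of contractions $T_1,T_2\in B(\cH)$ is a pair of unitaries $U_1,U_2$ on a space $\cK\supseteq\cH$, not required to commute, such that
$$
P_\cH U_{i_1}\cdots U_{i_k}|\cH=T_{i_1}\cdots T_{i_k}
$$
for all $k\ge1$ and $i_1,\dots,i_k\in\{1,2\}$. The next proof is a two-sided variant of And\^o's construction \cite{An}. It also uses Krein's theorem \cite{Kr}: a bounded symmetric operator defined on a subspace of a Hilbert space has a self-adjoint extension to the whole space with the same norm.

\begin{theorem}\label{ando}
For any contractions $T_1,T_2\in B(\cH)$,
$$
\min\|U_1U_2-U_2U_1\|=d(T_1T_2,T_2T_1)\le\sqrt2\,\|T_1T_2-T_2T_1\|^{1/2},
$$
where the minimum is taken over all joint unitary dilations.
\end{theorem}

\begin{proof}
Put $d:=d(T_1T_2,T_2T_1)$. In view of \eqref{dw} and \eqref{dlow}, it suffices to construct a dilation whose commutator has norm at most $d$.

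Let $\cE=\cE_1\oplus\cE_2$, where $\cE_1,\cE_2$ have the same infinite dimension, larger than $\dim\cH$. Let $J_i$ be the unitary on $\cH\oplus\cE$ which acts as
$$
\begin{bmatrix}T_i&D_{T_i^*}\\D_{T_i}&-T_i^*\end{bmatrix}
$$
on the sum of $\cH$ and a copy of $\cH$ inside $\cE_i$, and as the identity elsewhere. We claim that there are unitaries $C,C'$ on $\cE$ with
\begin{equation}\label{JJ}
\|(I\oplus C)J_1J_2(I\oplus C')^*-J_2J_1\|\le d .
\end{equation}
This is trivial if $d\ge2$, so assume $d<2$. The compressions of $J_1J_2$ and $J_2J_1$ to $\cH$ are $T_1T_2$ and $T_2T_1$. Apply \eqref{dDelta} and Lemma \ref{fact}(ii) to $u=P_\cE J_2J_1|\cH$ and $v=P_\cE J_1J_2|\cH$. We obtain a unitary $C$ such that the isometries
$$
x:=(I\oplus C)J_1J_2|\cH,\qquad y:=J_2J_1|\cH
$$
satisfy $\|x-y\|\le d$. By the parallelogram law, $\|(x+y)h\|^2\ge(4-d^2)\|h\|^2$. Hence $(x+y)h\mapsto i(x-y)h$ is a well-defined operator of norm at most $d/\sqrt{4-d^2}$. It is symmetric, since $\ip{i(x-y)h}{(x+y)h}$ is real. Let $L$ be a self-adjoint extension to $\cH\oplus\cE$ with the same norm, and put $\Theta:=(I-iL)^{-1}(I+iL)$. Then $\Theta$ is unitary, $\Theta x=y$, and
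$$
\|\Theta-I\|=\frac{2\|L\|}{\sqrt{1+\|L\|^2}}\le d .
$$
The unitary $(J_2J_1)^*\Theta(I\oplus C)J_1J_2$ fixes every vector of $\cH$, so it has the form $I\oplus C'$. Thus $(I\oplus C)J_1J_2(I\oplus C')^*=\Theta^*J_2J_1$, which proves \eqref{JJ}.

Now let $\cK:=\cH\oplus\bigoplus_{k\in\ZZ}\cE[k]$, where each $\cE[k]=\cE_1[k]\oplus\cE_2[k]$ is a copy of $\cE$. Let $J_i$ act on $\cH\oplus\cE[0]$ as above, and as the identity on the other summands. Let $\Sigma_i$ be the unitary which shifts each $\cE_i[k]$ onto $\cE_i[k+1]$ and is the identity on the orthogonal complement of these spaces. Note that $\Sigma_i$ commutes with $\Sigma_{3-i}$ and with $J_{3-i}$. Let $\Xi$ act as the identity on $\cH$, as $C$ on $\cE[k]$ for $k\ge1$, and as $C'$ on $\cE[k]$ for $k\le0$. Define
$$
U_1:=\Xi\Sigma_1J_1,\qquad U_2:=\Sigma_2J_2\Xi^* .
$$
The subspace $\cK_+:=\bigoplus_{k\ge1}\cE[k]$ is invariant under both unitaries, and $U_ih-T_ih\in\cK_+$ for $h\in\cH$. So $(U_1,U_2)$ is a joint unitary dilation. With $\Sigma:=\Sigma_1\Sigma_2$, we have
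$$
\Sigma^*(U_1U_2-U_2U_1)=(\Sigma^*\Xi\Sigma)J_1J_2\Xi^*-J_2J_1 .
$$
The operator $\Sigma^*\Xi\Sigma$ agrees with $\Xi$ except on $\cE[0]$, where it acts as $C$. Hence the right side vanishes on $\cE[k]$ for $k\ne0$, and on $\cH\oplus\cE[0]$ it is the operator in \eqref{JJ}. The theorem follows.
\end{proof}

Equality holds in the inequality of Theorem \ref{ando} for
$$
T_1=\begin{bmatrix}1-t&0\\0&1\end{bmatrix},\qquad T_2=\begin{bmatrix}0&1\\0&0\end{bmatrix},\qquad0\le t\le2,
$$
where the commutator has norm $t$ and $d(T_1T_2,T_2T_1)^2=2t$.

Finally, in one variable the optimal bound persists when isometric liftings are replaced by unitary dilations.

\begin{corollary}
Let $T\in B(\cH)$ and $Y\in B(\cY)$ be contractions with minimal unitary dilations $U_T$ on $\cK_T$ and $U_Y$ on $\cK_Y$. If $A\in B(\cY,\cH)$ and $\|A\|\le a\le1$, then there is a contraction $B:\cK_Y\to\cK_T$ such that $P_\cH U_T^jBU_Y^k|\cY=T^jAY^k$ for all $j,k\ge0$, and
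$$
\|U_TB-BU_Y\|\le\omega_a(\|TA-AY\|).
$$
\end{corollary}

\begin{proof}
On $\cH\oplus\cY$, let $T_1:=T\oplus Y$ and $T_2(h\oplus y):=Ay\oplus0$. Both products of these operators have norm at most $a$, and their commutator has norm $\|TA-AY\|$. By Theorem \ref{ando} and \eqref{dw}, there is a joint unitary dilation with $\|U_1U_2-U_2U_1\|\le\omega_a(\|TA-AY\|)$. The smallest reducing subspaces of $U_1$ containing $\cH$ and $\cY$, respectively, carry minimal unitary dilations of $T$ and $Y$. We may therefore identify them with $\cK_T$ and $\cK_Y$. Put $B:=P_{\cK_T}U_2|\cK_Y$. Then
$$
U_TB-BU_Y=P_{\cK_T}(U_1U_2-U_2U_1)|\cK_Y,
$$
and $P_\cH U_T^jBU_Y^k|\cY=P_\cH U_1^jU_2U_1^k|\cY=T^jAY^k$.
\end{proof}

\end{document}
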